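\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\bR{{\mathbb R}}
\def\bS{{\mathbb S}}
\def\bZ{{\mathbb Z}}
\def\cI{{\mathcal I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sh}{Sh}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Islands and ramification of quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Ahlfors' count of islands to quasiregular mappings in every dimension: Rickman's defect relation remains true when only the islands of bounded degree over small balls are counted. In particular, it holds with truncated counting functions, at a level independent of the mapping.
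\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The value distribution theory of meromorphic functions controls ramified values as well as omitted ones. In Nevanlinna's Second Main Theorem each preimage may be counted once, whatever its multiplicity. L. Ahlfors \cite{Ah} gave this a geometric form by counting \textit{islands}, the relatively compact components of the preimage of a disc.

S. Rickman carried a large part of the theory over to $K$-quasiregular mappings $f:\bR^n\to\bS^n$. He proved a Picard theorem \cite{R80}, which has since received other proofs \cite{EL,BP} and is qualitatively sharp \cite{R85a,DP}. He also proved the defect relation \cite{R81,R93}
\begin{equation}\label{rick}
\limsup_{r\to\infty,\ r\notin E}\ \sum_{j=1}^{q}\left(1-\frac{n_f(r,a_j)}{A_f(r)}\right)_{+}\leq C.
\end{equation}
Here $n_f(r,a)$ is the number of preimages of $a$ in the ball $B(r)$, $A_f(r)$ is its mean over $a\in\bS^n$, the set $E$ has finite logarithmic measure, and $C$ depends only on $n$ and $K$. Throughout the paper, $C=C(n,K)\geq 2$ is any constant for which \eqref{rick} holds.

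In \eqref{rick} a preimage is counted with its full local index, so the inequality says nothing about ramification or islands. The problem we address is to extend this part of the classical theory to $n\geq 3$. The earlier results known to us do not give such a count. Rickman and Srebro \cite{RS} restricted the distribution of points of large index. Eremenko \cite{Er} proved a Bloch theorem, which gives univalent inverse branches over balls depending on the mapping. The rescaling argument of Bergweiler \cite{Be}, combined with \cite{Mi} and \cite{R80}, gives one island over one of sufficiently many small balls. Here we obtain the full defect relation for islands.

Section 2 contains the definitions and the classical results that we use.

In section 3, we study limits of mappings of locally bounded volume. The preimages of a point under a non-constant limit are surrounded by islands of bounded degree of the approximating mappings. Applying \eqref{rick} to the limit, we find balls containing the expected number of islands. That high ramification behaves like omission in a rescaled limit is a familiar principle (see \cite{Be,CW}). We have to apply it at most points for the pulled-back volume. For holomorphic curves, rescaling guided by area appears in the work of Duval \cite{Du} and of Guo, Hou and Xie \cite{GHX}.

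In section 4, we treat the points at which the rescaled volumes are not locally bounded. Most of them lie in annuli on which islands can be counted directly.

In section 5, we fit these balls and annuli together and obtain an inequality valid on every domain of $\bR^n$. Let $I_f^{m,\rho}(r,a)$ be the total degree of the islands in $B(r)$ which lie over the ball of centre $a$ and radius $\rho$ and have degree at most $m$. For entire mappings the result is the following.

\begin{theorem}\label{main}
Let $n\geq2$, $K\geq1$, $\varepsilon>0$, and let $a_1,\dots,a_q\in\bS^n$ be distinct. There are an integer $m$ and a radius $\rho>0$ such that every non-constant $K$-quasiregular mapping $f:\bR^n\to\bS^n$ satisfies
\begin{equation}\label{mainineq}
\limsup_{r\to\infty,\ r\notin E}\ \sum_{j=1}^{q}\left(1-\frac{I_f^{m,\rho}(r,a_j)}{A_f(r)}\right)_{+}\leq C+\varepsilon.
\end{equation}
The set $E$ has finite logarithmic measure and depends only on $f$. The numbers $m$ and $\rho$ depend only on $n$, $K$, $\varepsilon$ and a lower bound for the distances between the $a_j$.
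\end{theorem}

Thus the preimages of index greater than $m$ can be left out of \eqref{rick} at a cost of $\varepsilon$. We also deduce a result on moving targets and a defect relation in the unit ball. The constants $m$ and $\rho$ come from compactness and are not explicit.

In section 6, we explain why the statement takes this form. For $n\geq 3$ one can use neither arbitrary disjoint balls nor islands of degree one only, and already for $n=3$ the level $m$ must depend on the position of the points.

\section{Quasiregular mappings and value distribution}

\subsection{Quasiregular mappings and islands}
Our general reference is \cite{R93}. We fix $n\geq2$ and $K\geq1$. Open Euclidean balls are written $B(x,r)$, with $B(r)=B(0,r)$, and open spherical balls are written $D(a,\rho)$. The normalized volume of $\bS^n$ is $\lambda$, and $\Omega$ denotes a domain of $\bR^n$.

\begin{definition}
A continuous mapping $f:\Omega\to\bS^n$ of class $W^{1,n}_{loc}$ is $K$-quasiregular if $|Df|^n\leq KJ_f$ almost everywhere.
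\end{definition}

A non-constant quasiregular mapping is discrete, open and sense-preserving, and has a local index $i(x,f)\geq1$ at each point. For $S\subset\Omega$ put
$$n_f(S,y)=\sum_{x\in S\cap f^{-1}(y)}i(x,f),$$
with $n_f=0$ if $f$ is constant. Let $\mu_f$ be the measure with density $J_f/\mathrm{vol}(\bS^n)$, extended by zero outside $\Omega$. We call $\mu_f(S)$ the \textit{mass} of $S$. For Borel sets $S$ and Borel functions $\psi\geq0$,
\begin{equation}\label{area}
\int_S\psi\circ f\,d\mu_f=\int_{\bS^n}\psi(y)\,n_f(S,y)\,d\lambda(y).
\end{equation}
In particular $A_f(r)=\mu_f(B(r))$, and masses are unchanged by rescaling the source.

\begin{definition}
Let $S\subset\Omega$ be open and let $D\subset\bS^n$ be an open ball.
\begin{enumerate}
\item An island in $S$ over $D$ is a component $V$ of $f^{-1}(D)$ whose closure is a compact subset of $S$. Its degree is the degree of the proper map $f:V\to D$, which equals $n_f(V,y)$ for all $y\in D$.
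\item $I_f^{m,\rho}(S,a)$ is the sum of the degrees of the islands in $S$ over $D(a,\rho)$ which have degree at most $m$.
\end{enumerate}
\end{definition}

When $S=B(r)$ we write $r$ in place of $S$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $I_f^{m,\rho}(S,a)$ increases with $S$ and is additive on disjoint open sets.
\item If $m'\geq m$ and $D(a',\rho')\subset D(a,\rho)$, then $I_f^{m',\rho'}(S,a')\geq I_f^{m,\rho}(S,a)$.
\item If $S\Subset\Omega$ and $f(\partial S)\cap\overline{D(a,\rho)}=\emptyset$, then $n_f(S,\cdot)$ is constant on $D(a,\rho)$, and $I_f^{m,\rho}(S,a)=n_f(S,a)$ for $m\geq n_f(S,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point is clear. An island of degree $d$ over $D(a,\rho)$ contains islands over $D(a',\rho')$ of total degree $d$, which gives the second. In the third, every component of $f^{-1}(D(a,\rho))$ which meets $S$ is an island in $S$.
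\end{proof}

\subsection{Classical results}
A set $E\subset[1,\infty)$ has finite logarithmic measure if $\int_E dr/r<\infty$.

\begin{theorem}[Rickman, {\cite[Chapter V]{R93}}]\label{defect}
There is a constant $C=C(n,K)$ with the following property. For every non-constant $K$-quasiregular $f:\bR^n\to\bS^n$ there is a set $E$ of finite logarithmic measure such that \eqref{rick} holds for all distinct $a_1,\dots,a_q\in\bS^n$.
\end{theorem}

In the next statement, (1) is due to Reshetnyak \cite[VI.8]{R93}, (2) to Martio, Rickman and V\"ais\"al\"a \cite[III.2]{R93}, and (3) to Miniowitz \cite{Mi}.

\begin{theorem}\label{facts}
\begin{enumerate}
\item If $K$-quasiregular mappings $f_k$ converge locally uniformly to $g$, then $g$ is $K$-quasiregular and $\mu_{f_k}\to\mu_g$ weakly.
\item A $K$-quasiregular mapping of a punctured ball which omits a set of positive measure extends $K$-quasiregularly to the ball. A quasiregular mapping $\bR^n\to\bS^n$ which omits such a set is constant.
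\item If a family of $K$-quasiregular mappings from a ball $B$ to $\bS^n$ is not normal, there are members $f_k$, points $x_k\to x\in B$ and radii $r_k\to0$ such that $f_k(x_k+r_k\,\cdot)$ converges locally uniformly on $\bR^n$ to a non-constant mapping.
\end{enumerate}
\end{theorem}

The following estimate is a standard form of the equidistribution of averages of Mattila and Rickman \cite{MR}.

\begin{lemma}\label{equi}
Let $\psi$ be a smooth function on $\bS^n$ with $\int\psi\,d\lambda=1$. There is a constant $c_\psi$ such that, for every $K$-quasiregular $f:\Omega\to\bS^n$ and every $\varphi\in C_c^\infty(\Omega)$,
$$\left|\int\varphi\,(\psi\circ f-1)\,d\mu_f\right|\leq c_\psi\,\|\nabla\varphi\|_{L^n}\ \mu_f(\supp\nabla\varphi)^{\frac{n-1}{n}}.$$
\end{lemma}

\begin{proof}
The $n$-form $(\psi-1)\lambda$ has integral zero, so it equals $d\alpha$ for a smooth form $\alpha$. As $f\in W^{1,n}_{loc}$, we have $f^*d\alpha=df^*\alpha$ in the sense of currents. The left-hand side is therefore $|\int d\varphi\wedge f^*\alpha|$. Now use $|f^*\alpha|\leq \sup|\alpha|\,|Df|^{n-1}$, H\"older's inequality and $|Df|^n\leq KJ_f$.
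\end{proof}

We also need a growth lemma of Borel type.

\begin{lemma}\label{borel}
Let $b$ be a positive non-decreasing function on a half-line $[r_0,\infty)$, let $\gamma>0$, and put $h=b^{-\gamma}$. Then $b(re^{\pm h(r)})/b(r)\to1$ as $r\to\infty$ outside a set of finite logarithmic measure.
\end{lemma}

\begin{proof}
This is clear if $b$ is bounded. Otherwise fix $\kappa>1$ and let $R_i=\inf\{r:b(r)\geq\kappa^i\}$. Suppose $\kappa^i\leq b(r)<\kappa^{i+1}$, so that $h(r)\leq\kappa^{-i\gamma}$. If $b(re^{h(r)})>\kappa b(r)$, then $r\leq R_{i+1}\leq re^{h(r)}$. If $b(re^{-h(r)})<b(r)/\kappa$, then $re^{-h(r)}\leq R_i\leq r$. Since $\sum_{i\geq0}\kappa^{-i\gamma}<\infty$, such radii form a set $E_\kappa$ of finite logarithmic measure. Take the union of sufficiently remote tails of the sets $E_{1+1/k}$, $k\geq 1$.
\end{proof}

\section{Limits of mappings of bounded mass}

In this section and the next, we fix distinct points $a_1,\dots,a_q$ with $q>C$, and a number $\delta$ with $0<\delta<\min(1,q-C)$. Constants may depend on these data and on $n,K$. We write
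$$\cI_f^{m,\rho}(S)=\sum_{j=1}^qI_f^{m,\rho}(S,a_j).$$

\subsection{Convergence and islands}
Mass may concentrate at isolated points in a limit. This bubbling has been studied by Pankka and Souto \cite{PS}. We only need to know that the concentrated mass is accounted for by islands.

\begin{proposition}\label{limit}
Let $(f_k)$ be a sequence of $K$-quasiregular mappings. Suppose that each compact subset of $\Omega$ lies in the domain of $f_k$ for large $k$ and has bounded $\mu_{f_k}$-mass. After passing to a subsequence, there are a $K$-quasiregular $g:\Omega\to\bS^n$, a closed discrete subset $\Sigma$ of $\Omega$ and a locally finite positive measure $\sigma$ carried by $\Sigma$, such that:
\begin{enumerate}
\item $f_k\to g$ locally uniformly on $\Omega\setminus\Sigma$.
\item If $V\Subset\Omega$ is a ball with $\partial V\cap\Sigma=\emptyset$, then $\mu_{f_k}(V)\to\mu_g(V)+\sigma(V)$.
\item If moreover $a\notin g(\partial V)$, there are $m,\rho$ such that
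$$I_{f_k}^{m,\rho}(V,a)\to n_g(V,a)+\sigma(V).$$
\end{enumerate}
\end{proposition}

\begin{proof}
The $K$-quasiregular mappings of a ball with total mass at most $1/2$ form a normal family. Otherwise, parts (3) and (1) of theorem \ref{facts} give a non-constant quasiregular mapping of $\bR^n$ of mass at most $1/2$. By \eqref{area} it omits a set of positive measure, which contradicts part (2).

We may assume that $\mu_{f_k}$ converges weakly on $\Omega$ to a measure $\mu$. Let $\Sigma$ be the set of atoms of $\mu$ of mass at least $1/2$, and $\sigma=\mu|_\Sigma$. The sequence is normal near each point outside $\Sigma$. So a subsequence converges on $\Omega\setminus\Sigma$ to a $K$-quasiregular $g$, and $\mu_g=\mu$ there. A small punctured ball around a point of $\Sigma$ has $\mu_g$-mass less than $1$, so $g$ extends to $\Omega$. Thus $\mu=\mu_g+\sigma$. Since $\mu(\partial V)=0$, we obtain (1) and (2).

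For (3), choose $\rho$ such that $g(\partial V)$ misses $\overline{D(a,\rho)}$. Then so does $f_k(\partial V)$ for large $k$. Let $\psi\geq0$ be smooth, supported in $D(a,\rho)$, with $\int\psi\,d\lambda=1$, and put $\nu_k=(\psi\circ f_k)\mu_{f_k}$. By \eqref{area} and lemma \ref{basic}, $\nu_k(V)=n_{f_k}(V,a)$ for large $k$.

The measures $\nu_k$ are locally bounded, and any weak limit $\nu$ equals $(\psi\circ g)\mu_g$ outside $\Sigma$. Let $p\in\Sigma$. A point has zero $n$-capacity, so there are test functions $0\leq\varphi\leq1$, equal to $1$ at $p$, whose supports shrink to $p$ and for which $\|\nabla\varphi\|_{L^n}\to0$. Apply lemma \ref{equi} to $f_k$, let $k\to\infty$, and then shrink $\varphi$. This gives $\nu(\{p\})=\sigma(\{p\})$. Hence $\nu=(\psi\circ g)\mu_g+\sigma$, and
$$n_{f_k}(V,a)\to n_g(V,a)+\sigma(V).$$
Take for $m$ an upper bound of this sequence and apply lemma \ref{basic}(3).
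\end{proof}

We call $\Sh(p,v)=\{x: v/2<|x-p|<2v\}$ a \textit{shell}.

\begin{corollary}\label{sphere}
For each $t>0$ there is $\rho>0$ with the following property. If $f$ is $K$-quasiregular on $\Sh(p,v)$ and this shell has mass at most $t$, there is $u\in(3v/4,3v/2)$ such that $f(\partial B(p,u))$ meets at most one of the balls $\overline{D(a_j,\rho)}$.
\end{corollary}

\begin{proof}
Normalize $p=0$, $v=1$, and suppose that $f_k$ is a counterexample for $\rho=1/k$. Apply proposition \ref{limit}. If $g$ is not constant, choose $u$ such that $\partial B(u)$ misses the countable set $\Sigma\cup\bigcup_jg^{-1}(a_j)$. If $g$ is constant, just require it to miss $\Sigma$. In both cases $g(\partial B(u))$ contains at most one $a_j$. Since $f_k\to g$ uniformly on $\partial B(u)$, we get a contradiction.
\end{proof}

\subsection{Good balls}

\begin{definition}
Let $B=B(x,u)\subset\Omega$ have mass $\mu_f(B)\geq1$, and put
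$$B^+=B\bigl(x,(1+\mu_f(B)^{-\frac1{2n}})u\bigr).$$
For an integer $\ell\geq 1$, the ball $B$ is $\ell$-good if
$$\mu_f(B)\leq\ell\quad\text{and}\quad \cI_f^{\ell,1/\ell}(B)\geq(q-C-\delta)\,\mu_f(B^+).$$
\end{definition}

The next proposition is the only place where Rickman's defect relation enters the proof.

\begin{proposition}\label{good}
Let $T\geq1$ and let $(H_L)_{L\geq1}$ be a sequence of positive numbers. Every sufficiently large integer $\ell$ has the following property. Suppose that $f:\Omega\to\bS^n$ is $K$-quasiregular, that $B(x,\ell r)\subset\Omega$, and that
$$\mu_f(B(x,r))=T,\qquad \mu_f(B(x,Lr))\leq H_L\quad(L=1,\dots,\ell).$$
Then $x$ is the centre of an $\ell$-good ball of radius between $r$ and $\ell r$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $f_k$ for integers $\ell_k\to\infty$, normalized so that $x=0$ and $r=1$. Apply proposition \ref{limit} on $\bR^n$, and put $b(u)=\mu_g(B(u))+\sigma(B(u))$. Then $b(u)\geq T$ for $u>1$.

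If $g$ is not constant, let $Q=\{1,\dots,q\}$. If $g$ is constant, let $Q$ be the set of $j$ with $a_j\neq g$. For all but countably many $u$, the sphere $\partial B(u)$ misses $\Sigma$ and all the $g^{-1}(a_j)$, $j\in Q$. For large $u$ outside a set of finite logarithmic measure,
$$\sum_{j\in Q}\bigl(n_g(u,a_j)+\sigma(B(u))\bigr)\geq(q-C-\delta/2)\,b(u).$$
For non-constant $g$ this follows from theorem \ref{defect}. For constant $g$ the left-hand side is at least $(q-1)b(u)$. By lemma \ref{borel} we can fix such a radius $u>1$ with
$$(q-C-\delta/2)\,b(u)>(q-C-\delta)\,b(ue^{\eta}),\qquad \eta=b(u)^{-\frac1{2n}}.$$

Let $B=B(u)$, and let $B_k^+$ be its enlargement for $f_k$. We have $\mu_{f_k}(B)\to b(u)$, so the radius of $B_k^+$ tends to $(1+\eta)u<ue^\eta$. Hence $\limsup\mu_{f_k}(B_k^+)\leq b(ue^\eta)$. On the other hand, proposition \ref{limit}(3) and lemma \ref{basic}(2) give
$$\liminf_{k\to\infty}\cI_{f_k}^{\ell_k,1/\ell_k}(B)\geq(q-C-\delta/2)\,b(u).$$
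So $B$ is $\ell_k$-good for $f_k$ when $k$ is large, a contradiction.
\end{proof}

\section{Concentration of mass}

\subsection{Two packing estimates}
Let $f:\Omega\to\bS^n$ be $K$-quasiregular, write $\mu=\mu_f$, and suppose that $A=\mu(\Omega)$ is finite. For $0<T<A$ and $x\in\bR^n$, let $r_T(x)$ be the least $r$ such that $\mu(B(x,r))=T$. The function $r_T$ is positive and $1$-Lipschitz, tends to infinity with $|x|$, and increases with $T$. For $T\geq A$ we put $r_T=\infty$.

\begin{lemma}\label{pack}
Let $B$ be a ball of radius $u$.
\begin{enumerate}
\item If $Y\subset B$ is a Borel set on which $r_T\geq u/L$, then $\mu(Y)\leq(2L+1)^nT$.
\item If $0<\eta\leq1$, at most $(3/\eta)^n$ disjoint balls of radius at least $\eta u$ can meet $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximal $u/L$-separated subset of $Y$ has at most $(2L+1)^n$ points. The balls of radius $u/L$ around them cover $Y$ and have mass at most $T$. This proves (1). In (2), each ball contains a ball of radius $\eta u$ which meets $B$, hence lies in the concentric ball of radius $3u$. Compare volumes.
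\end{proof}

\subsection{Annuli}
Consider the points which, at their own scale, are close to a large mass:
$$Z(T,L,H)=\{x:\ B(x,7Lr_T(x))\subset\Omega,\ \ \mu(B(x,Lr_T(x)))>H\}.$$
We show that most of them can be covered by a few annuli containing many islands. The geometric idea, that a typical point sees at most one point of concentration, is that of a lemma of Benjamini and Schramm \cite{BS}.

\begin{proposition}\label{neck}
Let $T,L,b\geq1$. There are $H\geq T$, an integer $m$ and $\rho>0$ such that, for every $f$ as above, there are open sets $U\subset U^+\subset\Omega$ with the following properties.
\begin{enumerate}
\item $\mu(Z(T,L,H)\setminus U^+)\leq\delta A$.
\item $\cI_f^{m,\rho}(U)\geq(q-2)\mu(U^+)-\delta A$.
\item A family of disjoint balls which meet $U$ and have their centres outside $U^+$ has at most $\delta A/b$ members.
\end{enumerate}
\end{proposition}

\begin{proof}
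We use parameters $t>0$, $s>2t$ and $H\geq T$, to be chosen in this order. The letter $c$ denotes constants depending only on $n$ and $L$. Put $Z=Z(T,L,H)$. If $Z$ is empty, take $U=U^+=\emptyset$. Otherwise $H<A$.

\medskip
\textit{Step 1: locating the large masses.}
Choose points one after another, each minimizing $r_H$ among the $z$ for which $B(z,r_H(z))$ is disjoint from the corresponding balls of the points already chosen. The process stops and gives a set $P$ with $\#P\leq A/H$. For any $z$, the first chosen point $p$ whose ball meets that of $z$ has $r_H(p)\leq r_H(z)$. So $d(z):=\dist(z,P)\leq2r_H(z)$, and
\begin{equation}\label{dP}
d(x)\leq 2Lr_T(x)\qquad(x\in Z).
\end{equation}
For $x\in Z\setminus P$ put $F(x)=P\cap B(x,100d(x))$. Call $x$ \textit{thick} if $\diam F(x)>d(x)/100$, and \textit{thin} otherwise.

\medskip
\textit{Step 2: the thick points.}
Order $P$ as $p_1,p_2,\dots$, each point being as far as possible from the set of its predecessors. Let $d_i$ be this distance, with $d_1=\infty$. The sequence $(d_i)$ is non-increasing.

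Let $x$ be thick. Choose $p,p'\in F(x)$ whose distance $w$ satisfies $d(x)/100<w<200d(x)$. Let $k$ be the last index with $d_k\geq w/3$. Then $p$ and $p'$ lie at distance less than $w/3$ from two points among $p_1,\dots,p_k$, and these two points are distinct. If $p_i$ is the later one, then $i\geq2$, $w/3\leq d_i\leq2w$ and $|x-p_i|<200d(x)$. With \eqref{dP} this gives
$$|x-p_i|<60000\,d_i,\qquad r_T(x)\geq d_i/(800L).$$
By lemma \ref{pack}(1), the points satisfying these inequalities for a given $i$ have mass at most $cT$. So the thick points have total mass at most $cTA/H$.

\medskip
\textit{Step 3: the thin points.}
For each non-empty $F\subset P$ fix $p_F\in F$, and put
$$R_F=\{y:\ 10\diam F<|y-p_F|<\tfrac1{10}\dist(F,P\setminus F)\},$$
where the distance to the empty set is infinite. If $y\in R_F$, then $F=P\cap B(y,2d(y))$. Hence the $R_F$ are disjoint. If $R_F$ and $R_G$ are non-empty, then $F$ and $G$ are disjoint or nested. Indeed, otherwise we would have $\diam F\geq\dist(G,P\setminus G)>100\diam G$, and likewise with $F$ and $G$ exchanged. So at most $2\#P\leq2A/H$ of the $R_F$ are non-empty.

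Let $x$ be thin, $F=F(x)$ and $v=|x-p_F|$. Then $d(x)\leq v\leq1.01\,d(x)$ and $\dist(F,P\setminus F)>98d(x)$. Using \eqref{dP} and the definition of $Z$, we get
\begin{equation}\label{deep}
\{y:v/4<|y-p_F|<4v\}\subset R_F,\qquad B(p_F,2v)\subset\Omega.
\end{equation}
Group the thin points according to $F$ and to the integer $i$ with $2^i\leq v<2^{i+1}$. By \eqref{dP} and lemma \ref{pack}(1), each group has mass at most $cT$. For all points of a group, $\Sh(p_F,v)$ is contained in
$$\{y:2^{i-1}<|y-p_F|<2^{i+2}\}\subset R_F.$$
No point belongs to more than three of these sets, so at most $3A/t$ of them have mass greater than $t$.

Let $Y_F$ be the set of thin points $x$ such that $F(x)=F$ and $\mu(\Sh(p_F,|x-p_F|))\leq t$. We have proved
\begin{equation}\label{loss1}
\mu\Bigl(Z\setminus\bigcup_FY_F\Bigr)\leq cTA\left(\frac1H+\frac1t\right).
\end{equation}

\medskip
\textit{Step 4: cutting into annuli.}
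Fix $F$. The function $G(v)=\mu(Y_F\cap B(p_F,v))$ is continuous. So for each integer $i\geq0$ with $(2i+1)s\leq\mu(Y_F)$, there is a point of $Y_F$ whose distance $v_i$ to $p_F$ satisfies
$$2is<G(v_i)<(2i+1)s.$$
The shells $\Sh(p_F,v_i)$ lie in $R_F$ and have mass at most $t$. They are disjoint, because $G(v_i)-G(v_{i-1})>s>2t$. As $F$ varies, we obtain at most $A/s$ shells.

Let $\rho$ be given by corollary \ref{sphere} for $t$, and let $u_i\in(3v_i/4,3v_i/2)$ be the radius which it provides in $\Sh(p_F,v_i)$. Consider the annuli
$$S=\{y:u_{i-1}<|y-p_F|<u_i\}\qquad(i\geq1).$$
As $F$ and $i$ vary, they are disjoint and, by \eqref{deep}, relatively compact in $\Omega$. Let $U$ be the union of those with $\mu(S)\leq H$. Let $U^+$ be the union of $U$ and of all the shells.

The part of $Y_F$ inside the first radius $v_0$ or outside the last one has mass at most $4s$. If there is no radius, then $\mu(Y_F)<s$. At most $A/H$ annuli have been left out of $U$, and the part of $Y_F$ between two consecutive radii $v_i$ has mass at most $3s$. Therefore
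\begin{equation}\label{loss2}
\mu\Bigl(\bigcup_FY_F\setminus U^+\Bigr)\leq 4s\cdot\frac{2A}{H}+3s\cdot\frac AH=\frac{11sA}{H}.
\end{equation}

\medskip
\textit{Step 5: counting.}
For each $j$ fix a smooth $\psi_j\geq0$, supported in $D(a_j,\rho)$, with $\int\psi_j\,d\lambda=1$. Fix also $\chi\in C_c^\infty(B(2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(1)$. Let $V=B(p_F,u_i)$ and $\varphi(y)=\chi((y-p_F)/v_i)$. Both $\nabla\varphi$ and $\varphi-1_V$ vanish outside $\Sh(p_F,v_i)$, and $\|\nabla\varphi\|_{L^n}=\|\nabla\chi\|_{L^n}$. Lemma \ref{equi} gives
$$\left|\int_V(\psi_j\circ f-1)\,d\mu\right|\leq c_{\psi_j}\|\nabla\chi\|_{L^n}\,t^{\frac{n-1}n}+(1+\sup\psi_j)\,t\leq M_0,$$
where $M_0$ depends on $t$ but not on $s$, $H$ or $f$.

Let $S$ be one of the annuli of $U$. For at least $q-2$ indices $j$, the set $f(\partial S)$ misses $\overline{D(a_j,\rho)}$. For these $j$ we have $n_f(S,a_j)=\int_S\psi_j\circ f\,d\mu$, hence
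$$|n_f(S,a_j)-\mu(S)|\leq2M_0.$$
Take $m\geq H+2M_0$. Lemma \ref{basic}(3) gives $\cI_f^{m,\rho}(S)\geq(q-2)\mu(S)-2qM_0$. Summing over the annuli and using $\mu(U^+\setminus U)\leq tA/s$, we obtain
\begin{equation}\label{count}
\cI_f^{m,\rho}(U)\geq(q-2)\mu(U^+)-q(2M_0+t)A/s.
\end{equation}

A ball which meets $U$ and has its centre outside $U^+$ meets one of the spheres $\partial B(p_F,u_i)$. Its centre is outside the corresponding shell, so its radius is at least $v_i/4$. By lemma \ref{pack}(2), applied to each $B(p_F,2v_i)$, a disjoint family of such balls has at most $24^nA/s$ members.

Now choose $t$ such that $cT/t\leq\delta/2$ in \eqref{loss1}. Next choose $s>2t$ such that $q(2M_0+t)/s\leq\delta$ and $24^n/s\leq\delta/b$. This gives (3), and (2) by \eqref{count}. Finally choose $H\geq T$ such that $(cT+11s)/H\leq\delta/2$. Then \eqref{loss1} and \eqref{loss2} give (1).
\end{proof}

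\section{The islands inequality and applications}

\subsection{The inequality on a domain}
For $X\Subset\Omega$, let $W(X,\Omega)$ be the least number of balls $B(x,u)$ with $B(x,2u)\subset\Omega$ needed to cover $X$. This number takes the place of the boundary length in Ahlfors' theory.

\begin{theorem}\label{local}
Let $a_1,\dots,a_q\in\bS^n$ be distinct and let $\varepsilon>0$. There are $m$, $\rho$ and $M$ such that, for every $K$-quasiregular $f:\Omega\to\bS^n$ of finite mass and every Borel set $X\Subset\Omega$,
$$\sum_{j=1}^qI_f^{m,\rho}(\Omega,a_j)\geq(q-C)\,\mu_f(X)-\varepsilon\,\mu_f(\Omega)-M\,W(X,\Omega).$$
\end{theorem}

To prove it, we fill most of $X$ with the annuli of proposition \ref{neck} and with good balls of rapidly decreasing masses. This kind of tiling comes from ergodic theory (see \cite{OW,Ho}). We shall use the following consequence of Besicovitch's covering theorem \cite[Theorem 2.7]{Ma}.

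\begin{lemma}\label{bes}
There is $\beta=\beta(n)$ with the following property. Let $\mu$ be a finite absolutely continuous measure on $\bR^n$ and $Y$ a bounded Borel set. Any family of balls of bounded radii containing one ball centred at each point of $Y$ has a disjoint subfamily of total mass at least $\mu(Y)/\beta$.
\end{lemma}

\begin{proof}[Proof of theorem \ref{local}]
We may assume $q>C$. Fix $0<\delta<\min(1,q-C)$ such that
\begin{equation}\label{delta}
\bigl(2+q(4+3\beta)\bigr)\delta\leq\varepsilon.
\end{equation}
Suppose that for each $k$ the inequality with $m=M=k$ and $\rho=1/k$ fails for some $f_k,\Omega_k,X_k$. Write $\mu_k=\mu_{f_k}$, $A_k=\mu_k(\Omega_k)$ and $W_k=W(X_k,\Omega_k)$. Then $W_k\geq1$ and $kW_k<qA_k$, so
\begin{equation}\label{large}
A_k\to\infty,\qquad W_k=o(A_k).
\end{equation}

\medskip
\textit{Step 1: separating the two kinds of points.}
For positive integers $T,L$ put
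$$\Phi^k_{T,L}(x)=\mu_k\bigl(B(x,Lr_T(x))\bigr),$$
where $r_T$ refers to $\mu_k$. This is non-decreasing in $T$ and in $L$. After a diagonal extraction, the limits
$$\theta(T,L,H)=\lim_{k\to\infty}A_k^{-1}\mu_k\{\Phi^k_{T,L}>H\}$$
exist for all positive integers $T,L,H$. As $H\to\infty$ they decrease to numbers $\theta(T,L)\in[0,1]$. Choose $T_0,L_0$ such that $\theta(T,L)\leq\theta(T_0,L_0)+\delta$ for all $T,L$. Choose also integers $H_{T,L}$ such that
$$\theta(T,L,H_{T,L})\leq\theta(T,L)+2^{-L}\delta.$$

We claim that, for all $T\geq T_0$, $\ell\geq L_0$ and $H>0$,
\begin{equation}\label{tight}
\limsup_{k\to\infty}\frac1{A_k}\,\mu_k\Bigl(\{\Phi^k_{T_0,L_0}\leq H\}\cap\bigcup_{L\leq\ell}\{\Phi^k_{T,L}>H_{T,L}\}\Bigr)\leq2\delta.
\end{equation}
Let $H'$ be an integer larger than $H$ and than $H_{T,1},\dots,H_{T,\ell}$. A point of the set in \eqref{tight} satisfies either $H_{T,L}<\Phi^k_{T,L}\leq H'$ for some $L\leq\ell$, or $\Phi^k_{T_0,L_0}\leq H'<\Phi^k_{T,\ell}$. The first case contributes at most $\sum_L2^{-L}\delta\leq\delta$. The second contributes at most $\theta(T,\ell,H')-\theta(T_0,L_0,H')$, whose limit as $H'\to\infty$ is at most $\delta$. This proves the claim.

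\medskip
\textit{Step 2: choosing the levels.}
Fix an integer $J>1/\delta$. We define non-decreasing sequences of integers $T_1,\dots,T_J$ and $\ell_1,\dots,\ell_J$, starting with $T_1=T_0$. Given $T_i$, take $\ell_i\geq7L_0$ large enough for proposition \ref{good} with the data $T_i$ and $(H_{T_i,L})_{L\geq1}$. Then take
\begin{equation}\label{gap}
T_{i+1}\geq(3^n\ell_i/\delta)^2.
\end{equation}
A \textit{ball of level $i$} will mean an $\ell_i$-good ball of mass at least $T_i$.

Apply proposition \ref{neck} with $T_0$, $L_0$ and $b=\ell_J$. It gives $H,m,\rho$ independent of $k$, and open sets $U_k\subset U_k^+$.

Fix $i$. Suppose that $x\in B(z,u)$, $B(z,2u)\subset\Omega_k$ and $B(x,\ell_ir_{T_i}(x))\not\subset\Omega_k$. Then $r_{T_i}(x)\geq u/\ell_i$. By lemma \ref{pack}(1) and \eqref{large}, the points of $X_k$ for which this last inclusion fails have mass at most $(2\ell_i+1)^nT_iW_k=o(A_k)$. Any other point of $X_k\setminus U_k^+$ belongs to $Z(T_0,L_0,H)\setminus U_k^+$, or belongs to the set in \eqref{tight} for $T=T_i$ and $\ell=\ell_i$, or satisfies the hypotheses of proposition \ref{good} with $r=r_{T_i}(x)$.

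We can therefore fix $k\geq\max(m,1/\rho,\ell_J)$ so large that the following holds, where we now drop the index $k$. For each $i$, every point of $X\setminus U^+$ outside a Borel set of mass at most $4\delta A$ is the centre of a ball of level $i$. The radii of these balls are bounded, since $r_{T_i}$ is bounded on $X$.

\medskip
\textit{Step 3: the tiling.}
We select balls of levels $J,J-1,\dots,1$, in this order, disjoint from each other and from $U$. When we come to level $i$, let $\mathcal B$ be the family of balls already selected, and put
$$X'=X\setminus\Bigl(U^+\cup\bigcup_{B\in\mathcal B}B^+\Bigr).$$
If $\mu(X')<(4+3\beta)\delta A$, we stop. Otherwise step 2 and lemma \ref{bes} give a disjoint family of balls of level $i$, centred in $X'$, of total mass at least $3\delta A$. Each has mass at most $\ell_i$.

By proposition \ref{neck}(3), those which meet $U$ have total mass at most $\delta A$. Let $B\in\mathcal B$ have radius $u$. A new ball which meets $B$ has its centre outside $B^+$, so its radius is at least $\mu(B)^{-1/(2n)}u$. By lemma \ref{pack}(2) there are at most $3^n\mu(B)^{1/2}$ such balls. Since $\mu(B)\geq T_{i+1}$, \eqref{gap} shows that their total mass is at most
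$$3^n\ell_i\,\mu(B)^{1/2}\leq\delta\mu(B).$$
Summing over $\mathcal B$ gives at most $\delta A$. We discard the new balls which meet $U$ or a member of $\mathcal B$, and select the others. They have total mass at least $\delta A$.

As $J\delta>1$, this cannot happen at all $J$ levels. So the process stops, and then
$$\mu(U^+)+\sum_{B\in\mathcal B}\mu(B^+)\geq\mu(X)-(4+3\beta)\delta A.$$
By lemma \ref{basic}, proposition \ref{neck}(2) and the inequality $C\geq2$,
\begin{align*}
\cI_f^{k,1/k}(\Omega)&\geq(q-2)\mu(U^+)-\delta A+(q-C-\delta)\sum_{B\in\mathcal B}\mu(B^+)\\
&\geq(q-C-\delta)\bigl(\mu(X)-(4+3\beta)\delta A\bigr)-\delta A.
\end{align*}
By \eqref{delta} this is at least $(q-C)\mu(X)-\varepsilon A$, which contradicts the choice of $f$.
\end{proof}

\begin{remark}\label{unif}
By lemma \ref{basic}(2), if $m,\rho,M$ are valid for $(a_j)$, then $m,\rho/2,M$ are valid for all $(a_j')$ with $a_j'\in D(a_j,\rho/2)$. By compactness, the constants can be chosen to depend on the points only through a lower bound for their mutual distances. Such a bound also bounds $q$.
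\end{remark}

\subsection{Entire mappings}

\begin{proof}[Proof of theorem \ref{main}]
Choose $m,\rho,M$ such that theorem \ref{local} holds, with $\varepsilon/2$, for every subset of $\{a_1,\dots,a_q\}$. We may assume that the balls $\overline{D(a_j,\rho)}$ are disjoint. The dependence of the constants is given by remark \ref{unif}.

Let $0<r'<r$. The points of $B(r)$ whose distance to the boundary lies between $2^{-i-1}r$ and $2^{-i}r$ can be covered by $O(2^{i(n-1)})$ balls whose doubles lie in $B(r)$. Hence
$$W(B(r'),B(r))\leq c_n\left(\frac r{r-r'}\right)^{n-1}.$$
Apply theorem \ref{local}, with $X=B(r')$ and $\Omega=B(r)$, to those $a_j$ for which $I_f^{m,\rho}(r,a_j)<A_f(r)$. If $\Delta(r)$ denotes the sum in \eqref{mainineq}, we get
\begin{equation}\label{two}
\Delta(r)\leq C+\frac\varepsilon2+q\left(1-\frac{A_f(r')}{A_f(r)}\right)+\frac{c_nM}{A_f(r)}\left(\frac r{r-r'}\right)^{n-1}.
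\end{equation}

Suppose that $A_f$ is unbounded. Take $r'=r\exp(-A_f(r)^{-1/n})$, and let $E$ be the set given by lemma \ref{borel} for $b=A_f$ and $\gamma=1/n$. The last two terms of \eqref{two} tend to $0$ outside $E$, which proves \eqref{mainineq}.

Suppose now that $A_f$ has a finite limit $d$, and put $d_0=2^nc_nM/\varepsilon$. If $d\geq d_0$, then \eqref{mainineq} follows from \eqref{two} with $r'=r/2$. If $d<d_0$, theorem \ref{facts}(2) applied at infinity shows that $f$ extends to a quasiregular self-map of $\bS^n$, of degree $d$. We may assume $m\geq d_0$. Then $I_f^{m,\rho}(r,a_j)=d$ for large $r$, unless $f(\infty)\in\overline{D(a_j,\rho)}$. This happens for at most one $j$, so $\Delta(r)\leq1$ for large $r$.
\end{proof}

\subsection{Ramification}
The counting function truncated at level $m$ is
$$n_f^{(m)}(r,a)=\sum_{x\in B(r)\cap f^{-1}(a)}\min\{i(x,f),m\}.$$

\begin{corollary}\label{ram}
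With the notation of theorem \ref{main},
$$\limsup_{r\to\infty,\ r\notin E}\ \sum_{j=1}^{q}\left(1-\frac{n_f^{(m)}(r,a_j)}{A_f(r)}\right)_{+}\leq C+\varepsilon.$$
This remains true if the points of index greater than $m$ are not counted at all.
\end{corollary}

\begin{proof}
In an island of degree $d\leq m$ over $D(a_j,\rho)$, the indices of the preimages of $a_j$ add up to $d$.
\end{proof}

Letting $m$ grow, we obtain a relation involving all values at once.

\begin{corollary}
For a non-constant $K$-quasiregular $f:\bR^n\to\bS^n$, put
$$\Theta(a)=\lim_{m\to\infty}\ \liminf_{r\to\infty,\ r\notin E}\left(1-\frac{I_f^{m,1/m}(r,a)}{A_f(r)}\right)_{+}.$$
Then $\Theta$ vanishes outside a countable set, and $\sum_{a\in\bS^n}\Theta(a)\leq C$.
\end{corollary}

\begin{proof}
The expression decreases with $m$. By theorem \ref{main}, every finite sum of values of $\Theta$ at distinct points is at most $C+\varepsilon$, for every $\varepsilon>0$.
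\end{proof}

\subsection{Moving targets}
Islands are stable under perturbation of the values, and the perturbation need only be continuous.

\begin{corollary}
Let $m$ and $\rho\leq1$ be as in theorem \ref{main}, and let $\alpha_j:\bR^n\to D(a_j,\rho)$ be continuous maps. Every non-constant $K$-quasiregular $f:\bR^n\to\bS^n$ satisfies
$$\liminf_{r\to\infty,\ r\notin E}\frac1{A_f(r)}\sum_{j=1}^q\#\{x\in B(r):f(x)=\alpha_j(x)\}\geq\frac{q-C-\varepsilon}m.$$
\end{corollary}

\begin{proof}
Use a stereographic chart in which $D(a_j,\rho)$ is a Euclidean ball centred at $0$. If $V$ is an island over this ball, then $|\alpha_j|<|f|$ on $\partial V$. So $f-\alpha_j$ has the same non-zero degree as $f$, and vanishes somewhere in $V$. There are at least $I_f^{m,\rho}(r,a_j)/m$ such islands in $B(r)$.
\end{proof}

\subsection{Mappings of the ball}

\begin{corollary}
Let $m,\rho$ be as in the proof of theorem \ref{main}. If $f:B(1)\to\bS^n$ is $K$-quasiregular and $\limsup_{r\to1}(1-r)^{n-1}A_f(r)=\infty$, then
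$$\liminf_{r\to1}\ \sum_{j=1}^{q}\left(1-\frac{I_f^{m,\rho}(r,a_j)}{A_f(r)}\right)_{+}\leq C+\varepsilon.$$
\end{corollary}

\begin{proof}
Fix $\kappa,\tau>1$ and put $\gamma=1/(n-1)$. There are radii $r_0$ arbitrarily close to $1$ such that
$$R:=r_0+\tau A_f(r_0)^{-\gamma}(1-\kappa^{-\gamma})^{-1}<1.$$
Define $r_{i+1}=r_i+\tau A_f(r_i)^{-\gamma}$, stopping at the first $i$ with $A_f(r_{i+1})\leq\kappa A_f(r_i)$. All these radii are at most $R$. Since $A_f(R)<\infty$, the process does stop. Inequality \eqref{two} with $r'=r_i$ and $r=r_{i+1}$ gives
$$\Delta(r_{i+1})\leq C+\varepsilon/2+q(1-1/\kappa)+c_nM\tau^{1-n}.$$
It suffices to take $\kappa$ close to $1$ and $\tau$ large.
\end{proof}

\section{Sharpness}

\subsection{Large balls and simple islands}
For a meromorphic function, Ahlfors' theorem applies to any discs with disjoint closures, and five such discs give an island of degree one. Zorich's classical mapping (see \cite[I.3]{R93}) shows that neither fact extends to higher dimension, however many balls are used.

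\begin{proposition}\label{zor}
For each $n\geq3$ there is a non-constant quasiregular mapping $f:\bR^n\to\bS^n$ with the following properties.
\begin{enumerate}
\item For uncountably many values of $f$, all preimages have index at least $2$.
\item There are infinitely many round balls with disjoint closures over which $f$ has no island.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $\bS^n$ with $\bR^n\cup\{\infty\}$. Let $h$ be a bi-Lipschitz map of the cube $[-1,1]^{n-1}$ onto the closed upper half of the unit sphere of $\bR^n$, with $h(x)=(x/|x|,0)$ on the boundary. Extend it to $\bR^{n-1}$ by reflections in the faces and in the equator. For a suitable orientation of the source, $f(x,t)=e^th(x)$ is quasiregular.

Let $v=(1,\dots,1)$. The preimage of $e^th(v)$ is $(v+4\bZ^{n-1})\times\{t\}$. At each vertex $2^{n-1}$ cubes meet, and half of them are mapped to each hemisphere. So all these preimages have index $2^{n-2}$, which proves (1).

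The image $\Gamma$ under $h$ of the edge $[-1,1]\times\{1\}^{n-2}$ is a compact subset of the half-space $\{y_2>0\}$. Hence it lies in a Euclidean ball $B$ whose closure misses $0$. For large $\tau$, the balls $e^{j\tau}B$, $j\in\bZ$, have disjoint closures. An island over $e^{j\tau}B$ would contain a preimage of $e^{j\tau}h(v)$. The line through this preimage parallel to the first axis is mapped into $e^{j\tau}\Gamma$, so the island would contain the whole line. This is impossible.
\end{proof}

\subsection{The level and the constant}
Rickman \cite{R85b} proved that there is a number $K$ for which $K$-quasiregular self-maps of $\bS^3$ of arbitrarily large degree $d$ can have local index $d$ on a Cantor set. Such a map has infinitely many values whose only preimage has index $d$. Given $m$ and $q>C+\varepsilon$, take $d>m$ and $q$ of these values. Then the sum in \eqref{mainineq} equals $q$. So for $n=3$ the level $m$ in theorem \ref{main} cannot depend on $K$, $q$ and $\varepsilon$ alone.

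Finally, $I_f^{m,\rho}(r,a)\leq n_f(r,a)$, so any constant $C$ for which theorem \ref{main} holds is also valid in \eqref{rick}. The mapping of proposition \ref{zor} omits $0$ and $\infty$. Hence, once $K$ is at least its dilatation, our convention $C\geq2$ is no restriction, and the best constant in theorem \ref{main} equals the best constant in Rickman's defect relation.

\end{document}
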